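\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\unit}{(\mathrm{unit})}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Local description of $\gl$-regular Haantjes operators at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe $\gl$-regular Haantjes operators near arbitrary points, including those where eigenvalues collide. Such an operator is a polynomial in a direct sum of explicit companion blocks, each built from an implicit differential equation $F(t,y,y')=0$. Two blocks are equivalent exactly when their equations, with a marked Legendre curve, are contact equivalent. This holds for all analytic operators and for smooth operators with a locally constant number of real eigenvalues. It contains the description at algebraically generic points due to Bolsinov, Konyaev and Matveev. For arbitrary smooth operators the normal form holds up to flat terms, and a three-dimensional example shows that these terms cannot be removed.
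\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and main results}

Let $L$ be an {\it operator}, that is, a $(1,1)$-tensor field, defined near a point $\mathsf p\in\R^n$. Its Nijenhuis and Haantjes torsions are
\begin{align*}
\mathcal N_L(\xi,\eta)&=L^2[\xi,\eta]+[L\xi,L\eta]-L[L\xi,\eta]-L[\xi,L\eta],\\
\mathcal H_L(\xi,\eta)&=L^2\mathcal N_L(\xi,\eta)+\mathcal N_L(L\xi,L\eta)-L\mathcal N_L(L\xi,\eta)-L\mathcal N_L(\xi,L\eta).
\end{align*}
The operator is called {\it Nijenhuis} if $\mathcal N_L=0$, {\it Haantjes} if $\mathcal H_L=0$, and {\it $\gl$-regular} if each eigenvalue has one Jordan block. The point $\mathsf p$ is {\it algebraically generic} if the Segre characteristic of $L$ is constant near $\mathsf p$, and {\it singular} otherwise.

We work with germs that are smooth ($C^\infty$) or real analytic, in which case $\K=\R$, or holomorphic, in which case $\K=\C$. A {\it unit} is a non-vanishing function. A {\it polynomial in $M$} is an operator $p(M)=\sum f_i(x)M^i$ with functional coefficients. If $p(M)$ is $\gl$-regular, then so is $M$, and $M$ is in turn a polynomial in $p(M)$. Two $\gl$-regular germs are {\it equivalent} if a diffeomorphism takes one of them to a polynomial in the other. The Haantjes condition depends only on the equivalence class \cite{Bog}.

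Bolsinov, Konyaev and Matveev \cite{BKM} proved that, near an algebraically generic point, a $\gl$-regular Haantjes operator is equivalent to a constant one. They also showed that at a singular point it need not be equivalent to any Nijenhuis operator. Our aim is to find the models that replace constant operators at singular points.

Say that a germ $F(t,y,z)$ at $0\in\K^3$ has {\it order $n$} if $F(t,0,0)$ vanishes at $t=0$ to order exactly $n$. View $x\in\K^n$ as the polynomial
$$
P(x,t)=x_0+x_1t+\dots+x_{n-1}t^{n-1},
$$
and denote $\partial/\partial t$ by a prime. By the preparation theorem,
\begin{equation}\label{eq:prep}
F(t,P,P')=\unit\cdot\chi_F,\qquad \chi_F=t^n+a_{n-1}(x)t^{n-1}+\dots+a_0(x),\qquad a_k(0)=0.
\end{equation}
We call $F$ {\it admissible} if it is analytic or holomorphic, or if it is smooth and $\chi_F$ has only real roots for all small $x$. In these cases $\chi_F$ is unique. Define
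\begin{equation}\label{eq:comp}
M_F=\begin{pmatrix}
0&\dots&0&-a_0\\
1&&&-a_1\\
&\ddots&&\vdots\\
&&1&-a_{n-1}
\end{pmatrix}.
\end{equation}
Any operator with a matrix of this shape is said to be in {\it companion form}. The eigenvalues of $M_F$ at $x$ are the small values of $t$ at which the polynomial $y=P(x,t)$ satisfies the equation $F(t,y,y')=0$.

\begin{maintheorem}\label{thm:A}
Let $L$ be a $\gl$-regular Haantjes operator near an arbitrary point $\mathsf p\in\R^n$. Assume that either
\begin{itemize}
\item[\rm(a)] $L$ is real analytic, or
\item[\rm(b)] $L$ is smooth and the number of its real eigenvalues, counted with multiplicity, is constant near $\mathsf p$.
\end{itemize}
Let $\lambda_1,\dots,\lambda_k$ be the distinct eigenvalues of $L(\mathsf p)$ with $\operatorname{Im}\lambda_i\ge0$, and let $n_1,\dots,n_k$ be their multiplicities. Then in suitable coordinates centred at $\mathsf p$,
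\begin{equation}\label{eq:main}
L=p(M),\qquad M=\operatorname{diag}\bigl(\lambda_1\Id+M_{F_1},\dots,\lambda_k\Id+M_{F_k}\bigr),
\end{equation}
where each block depends only on its own coordinates and $F_i$ is admissible of order $n_i$. For non-real $\lambda_i$, the germ $F_i$ is holomorphic and the block acts on $\C^{n_i}=\R^{2n_i}$.

Conversely, every operator of the form \eqref{eq:main} is Haantjes.
\end{maintheorem}

Condition (b) allows arbitrary collisions among real eigenvalues and among non-real ones. It holds at every point for operators with real spectrum, and at every algebraically generic point for any operator.

\begin{Ex}\label{ex:1}
For $F=t^n$, the operator $M_F$ is a constant Jordan block. At an algebraically generic point our proof gives $F_i=t^{n_i}$ for all $i$, and Theorem \ref{thm:A} becomes the main theorem of \cite{BKM}.
\end{Ex}

\begin{Ex}\label{ex:2}
For $F=t^n+z$ we get $\chi_F=t^n+(n-1)x_{n-1}t^{n-2}+\dots+2x_2t+x_1$. This $M_F$ is the multiplication by $t$ in the Jacobi algebra of the versal unfolding $P+t^{n+1}/(n+1)$ of the singularity $A_n$, familiar from the theory of $F$-manifolds \cite{Her}.
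\end{Ex}

The coefficients in \eqref{eq:comp} can be prescribed freely on a two-dimensional plane.

\begin{Proposition}\label{prop:data}
Let $f(u,v,t)$ be a monic polynomial of degree $n\ge2$ in $t$ with $f(0,0,t)=t^n$. In the smooth case assume that all its roots are real. Then $F=f(y-tz,z,t)$ is admissible, and $\chi_F=f(x_0,x_1,t)$ on the plane $x_2=\dots=x_{n-1}=0$. Up to a unit, every admissible germ of order $n$ arises in this way.
\end{Proposition}

Next we determine when two blocks are equivalent. Equip $\K^3$ with the contact form
$$
\alpha=\dd y-z\,\dd t .
$$
The $t$-axis is a Legendre curve. Call $F$ and $\widetilde F$ {\it contact equivalent} if there is a diffeomorphism $C$ of $(\K^3,0)$ that preserves the $t$-axis and satisfies $C^*\alpha=\unit\,\alpha$ and $\widetilde F\circ C=\unit\,F$.

\begin{maintheorem}\label{thm:B}
Let $F$ and $\widetilde F$ be admissible of order $n\ge2$. Then $M_F$ and $M_{\widetilde F}$ are equivalent if and only if $F$ and $\widetilde F$ are contact equivalent.
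\end{maintheorem}

Thus, in every dimension, the classification reduces to a problem about a surface and a Legendre curve in a contact three-space. Here are two consequences.

\begin{Corollary}\label{cor:nij}
For $F$ admissible of order $n\ge2$, the operator $M_F$ is a polynomial in a Nijenhuis operator if and only if $F$ is contact equivalent to a germ that does not depend on $z$.
\end{Corollary}

\begin{Corollary}\label{cor:An}
Let $L$ be an analytic Haantjes operator such that $L(\mathsf p)$ is similar to a nilpotent Jordan block of size $n\ge2$ and $\dd(\det L)\circ L\neq0$ at $\mathsf p$. Then $L$ is equivalent to the operator of Example \ref{ex:2}, and it is not a polynomial in a Nijenhuis operator.
\end{Corollary}

It is natural to ask whether Theorem \ref{thm:A} holds for all smooth operators. It does on the level of Taylor series, but the exact statement is false. A function is called {\it flat} at a point if it vanishes there with all its derivatives.

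\begin{maintheorem}\label{thm:C}
{\rm(i)} For every smooth $\gl$-regular Haantjes operator, \eqref{eq:main} holds up to terms flat at $\mathsf p$. Here, for real $\lambda_i$, the germ $F_i$ is smooth of order $n_i$ but need not be admissible, and $\chi_{F_i}$ is any polynomial satisfying \eqref{eq:prep}.

{\rm(ii)} There is a smooth Haantjes operator on $(\R^3,0)$ which has the same Taylor series and the same characteristic polynomial as $M_{t^3+z}$, but is not equivalent to any operator in companion form.
\end{maintheorem}

So the alternative (a) or (b) cannot be dropped from Theorem \ref{thm:A}. We do not classify the flat terms that can occur when both conditions fail.

\subsection{Motivation}

Haantjes \cite{Haa} introduced his torsion as the obstruction to diagonalising a semisimple operator. Its importance today comes largely from quasilinear systems $u_t=L(u)u_x$. Arsie and Lorenzoni \cite{AL} recently proved the conjecture of Bolsinov, Konyaev and Matveev that an integrable system with $\gl$-regular $L$ has $\mathcal H_L=0$. Their theorem holds at all points, including those where characteristic speeds collide. The normal form that they deduce from \cite{BKM} is available only at algebraically generic points, and they give a two-component example showing that its interpretation in terms of $F$-manifolds fails elsewhere. Theorem \ref{thm:A} supplies a normal form at the remaining points.

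The closest earlier result at singular points concerns Nijenhuis operators. In \cite[Theorems 1.1 and 1.2]{nij3}, analytic $\gl$-regular Nijenhuis operators are brought to companion form, and the coefficients are found from a matrix relation involving $n$ functions of one variable. For a single block, this is the case $F=F(t,y)$ of our construction. Passing from Nijenhuis to Haantjes operators therefore amounts to letting $F$ depend on the derivative $y'$, and the free data become $n$ functions of two variables. See \cite{prob} for open problems on singular points.

The contact viewpoint on implicit differential equations is classical \cite{Arn}, and Section \ref{sec:versal} adapts the homotopy proof of the versality theorem \cite{AGV}. A difference between the analytic and smooth categories in the spirit of Theorem \ref{thm:C} was found by Turiel for bihamiltonian structures \cite{Tur}.

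\subsection{Scheme of the proof}

The main step concerns an operator with one eigenvalue at the given point. We call an operator {\it tame} if it is analytic, holomorphic, or smooth with real spectrum.

\begin{Theorem}\label{thm:1}
Let $L$ be a Haantjes operator on $(\K^n,0)$, $n\ge2$, such that $L(0)$ is similar to a nilpotent Jordan block. Then there are coordinates, a germ $F$ of order $n$ and a polynomial $q$ such that $q(L)-M_F$ is flat at $0$. If $L$ is tame, then $F$ is admissible and $q(L)=M_F$.

If $L$ is nilpotent at all points, one can take $F=t^n$. If $L$ is Nijenhuis, one can take $F=F(t,y)$ and $q(L)=L$.
\end{Theorem}

In particular, for one block, the companion form of \cite{nij3} extends to smooth Nijenhuis operators with real spectrum.

In Section \ref{sec:2} we encode $L$ by its characteristic polynomial $\chi$ and an eigen-covector $\omega$. Both live on the $(n+1)$-dimensional space with coordinates $(x,t)$, and both remain regular when eigenvalues collide. In Section \ref{sec:3} we show that the Haantjes condition provides $n-2$ vector fields that preserve these data modulo $\chi$. The quotient by these fields is a contact three-space containing a surface $F=0$, and the points $x$ become Legendre curves in it. We then deform the curves into graphs of polynomials.

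Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}(i) are derived in Section \ref{sec:4}. From \cite{BKM} we use the splitting theorem and the complex structure attached to non-real eigenvalues, but not the normal form. The counterexample is constructed in Section \ref{sec:5}, and its proof rests on holomorphic extension of CR functions.

\section{Preliminaries: spectral pairs and the Haantjes torsion}\label{sec:2}

Let $n\ge2$ and let $N=(\K^n\times\K,0)$ have coordinates $(x,t)$. A form or vector field on $N$ is {\it horizontal} if it contains no $\dd t$, respectively no $\partial_t$. We write $\partial_k=\partial/\partial x_k$ and denote the differential at fixed $t$ by $\dd_x$. For a horizontal form we have $\dd\omega=\dd_x\omega+\dd t\wedge\omega'$. A congruence modulo a function $h$ means that all coefficients of the difference are divisible by $h$.

We use the theorems of Weierstrass and Malgrange \cite{Mal}. If $h(0,t)$ vanishes to order exactly $n$, then $h$ is a unit times a monic polynomial of degree $n$ in $t$, and every germ is congruent modulo $h$ to a polynomial in $t$ of degree less than $n$. In the analytic and holomorphic cases these polynomials are unique. In the smooth case we have the following substitute.

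\begin{Lemma}\label{lem:unique}
Let $\chi$ and $r$ be polynomials in $t$ with smooth coefficients, where $\chi$ is monic, $\chi(0,t)=t^n$ and $\deg r<n$. If $r\equiv0$ modulo $\chi$, then the coefficients of $r$ are flat at every point $x^*$ near $0$ at which $\chi$ has only real roots.
\end{Lemma}

\begin{proof}
Let $r=g\chi$. Suppose that all $x$-derivatives of $g$ of order less than $|\nu|$ vanish on the line $x=x^*$. Then $\partial_x^\nu r=(\partial_x^\nu g)\chi$ on this line. The left-hand side is a polynomial of degree less than $n$ with $n$ zeros, counted with multiplicity. Hence $\partial_x^\nu r$ and $\partial^\nu_xg$ vanish on the line, and we proceed by induction.
\end{proof}

A {\it spectral pair} $(h,\omega)$ consists of a function $h$ on $N$ such that $h(0,t)$ vanishes to order exactly $n$, and a horizontal $1$-form $\omega$ such that
$$
\omega(0,t)=\omega_0+t\omega_1+\dots+t^{n-1}\omega_{n-1}+O(t^n)
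$$
with linearly independent covectors $\omega_k$. An {\it isomorphism} from $(h,\omega)$ to $(\widetilde h,\widetilde\omega)$ is a diffeomorphism $\Phi(x,t)=(\varphi(x),T(x,t))$ of $N$ such that
$$
\Phi^*\widetilde h=\unit\,h,\qquad \Phi^*\widetilde\omega\equiv\unit\,\omega\pmod h .
$$
The conditions defining a spectral pair are preserved by such transformations.

Let $L(0)$ be similar to a nilpotent Jordan block. Choose a $1$-form $\theta$ on $\K^n$ with $\theta\circ L^{n-1}\ne0$ at $0$, and put
$$
K=t\,\Id-L,\qquad \chi=\det K,\qquad \omega=\theta\circ\operatorname{adj}K .
$$
The form $\omega$ is a polynomial of degree $n-1$ in $t$, equal to $\sum t^k\,\theta\circ L^{n-1-k}$ at $x=0$. Its coefficients therefore form a coframe, and $(\chi,\omega)$ is a spectral pair. We call it {\it the pair of $L$}. We have
\begin{equation}\label{eq:omegaK}
\omega\circ K=\chi\theta,\qquad \omega'\circ K=\chi'\theta-\omega .
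\end{equation}
The second identity is the $t$-derivative of the first. Below, kernels of forms are taken among horizontal vector fields, and congruences are modulo $\chi$ unless stated otherwise.

At the origin, $\Ker K$ is the image of $L^{n-1}$, and $\theta$ does not vanish on it. Together with \eqref{eq:omegaK}, this shows that
\begin{equation}\label{eq:iso}
K\colon\Ker\theta\to\Ker\omega\quad\text{is an isomorphism.}
\end{equation}
For an operator in companion form, $\dd_xP\circ K=\chi\,\dd x_{n-1}$. Taking $\theta=\dd x_{n-1}$, we see that the pair of $M_F$ is $(\chi_F,\dd_xP)$.

\begin{Lemma}\label{lem:pairs}
Let $L(0)$ and $\widetilde L(0)$ be similar to a nilpotent Jordan block.
\begin{enumerate}
\item[\rm(1)] Let $(\varphi,T)$ be an isomorphism from the pair of $L$ to the pair of $\widetilde L$, and let $q\equiv T$ be a polynomial in $t$. Then $\varphi^*\widetilde L-q(L)$ is flat at $0$, and it vanishes if $L$ is tame.
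\item[\rm(2)] If $L$ and $\widetilde L$ are equivalent, then their pairs are isomorphic.
\end{enumerate}
\end{Lemma}

\begin{proof}
In both parts we may assume that the diffeomorphism of $\K^n$ is the identity.

(1) Pulling back $\widetilde\omega\circ(t\,\Id-\widetilde L)=\widetilde\chi\widetilde\theta$ gives $\omega\circ\widetilde L\equiv T\omega$. Since $\omega\circ L\equiv t\omega$, we also have $\omega\circ q(L)\equiv q\omega\equiv T\omega$. Hence $\omega\circ(\widetilde L-q(L))\equiv0$. This is a polynomial of degree less than $n$ in $t$, and the coefficients of $\omega$ form a coframe. The claim follows from the uniqueness of the remainder or from Lemma \ref{lem:unique}.

(2) Let $\widetilde L=q(L)$ and $L=p(\widetilde L)$. Then $q(0,0)=0$ and $q'(0,0)\ne0$, so $\Phi(x,t)=(x,q(x,t))$ is a diffeomorphism. The polynomial $\Phi^*\widetilde\chi$ annihilates $L$, so it is divisible by $\chi$. The quotient is a unit, because both polynomials vanish to order $n$ on the line $x=0$. In the same way $p(q(t))\equiv t$. The form $\widehat\omega=\Phi^*\widetilde\omega$ satisfies $\widehat\omega\circ\widetilde L\equiv q\widehat\omega$, and hence $\widehat\omega\circ L\equiv t\widehat\omega$. By \eqref{eq:iso}, it vanishes modulo $\chi$ on $\Ker\omega$. Thus $\widehat\omega\equiv u\omega$, and $u$ is a unit since $\widehat\omega(0)\ne0$.
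\end{proof}

\begin{Lemma}\label{lem:torsion}
For all horizontal vector fields $\xi,\eta$,
\begin{align}
\omega(\mathcal N_L(\xi,\eta))&\equiv\dd\chi(K\xi)\,\theta(\eta)-\dd\chi(K\eta)\,\theta(\xi)-\dd\omega(K\xi,K\eta),\label{eq:N}\\
\omega(\mathcal H_L(\xi,\eta))&\equiv\omega(\mathcal N_L(K\xi,K\eta)).\label{eq:H}
\end{align}
\end{Lemma}

\begin{proof}
Both sides are bilinear over functions, so we may take $\xi,\eta$ independent of $t$. Since $\omega\circ L\equiv t\omega$, any power of $L$ applied last in the definitions of the torsions can be replaced by the same power of $t$. This gives \eqref{eq:H}, and also $\omega(\mathcal N_L(\xi,\eta))\equiv\omega([K\xi,K\eta])$. By \eqref{eq:omegaK},
$$
\omega([K\xi,K\eta])=(K\xi)\bigl(\chi\theta(\eta)\bigr)-(K\eta)\bigl(\chi\theta(\xi)\bigr)-\dd\omega(K\xi,K\eta),
$$
which proves \eqref{eq:N}.
\end{proof}

\begin{Proposition}\label{prop:model}
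If $F$ is admissible, then $M_F$ is Haantjes. If, in addition, $F_z=0$, then $M_F$ is Nijenhuis.
\end{Proposition}

\begin{proof}
Here $\omega=\dd_xP$, so $\dd\omega$ vanishes on pairs of horizontal vectors. Writing $\chi=uF(t,P,P')$, we get $\dd_x\chi\equiv uF_y\,\omega+uF_z\,\omega'$. By \eqref{eq:omegaK}, $\dd\chi(K\xi)\equiv uF_z\bigl(\chi'\theta(\xi)-\omega(\xi)\bigr)$, and \eqref{eq:N} becomes
$$
\omega(\mathcal N_{M_F}(\xi,\eta))\equiv-uF_z\bigl(\omega(\xi)\theta(\eta)-\omega(\eta)\theta(\xi)\bigr).
$$
As $\omega\circ K\equiv0$, formula \eqref{eq:H} gives $\omega(\mathcal H_{M_F}(\xi,\eta))\equiv0$. For $\xi,\eta$ independent of $t$, the left-hand side is a polynomial of degree less than $n$ whose coefficients are the components of $\mathcal H_{M_F}(\xi,\eta)$. They vanish by the uniqueness of the remainder. If $F_z=0$, the same argument applies to $\mathcal N_{M_F}$.
\end{proof}

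\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

The constructions of this section work in all three categories and do not use tameness. We shall use the following fact twice. If a vector field $V$, a function $h$ and a $1$-form $\omega$ satisfy
\begin{equation}\label{eq:flow}
Vh=ah,\qquad \mathcal L_V\omega=b\,\omega+h\beta
\end{equation}
for some functions $a,b$ and some $1$-form $\beta$, then the flow of $V$ multiplies $h$ by a unit, and multiplies $\omega$ by a unit modulo $h$. Indeed, in coordinates with $V=\partial_s$, relations \eqref{eq:flow} are linear ordinary differential equations in $s$, and it suffices to integrate them.

\subsection{Projection to a contact three-space}

Let $L$ be as in Theorem \ref{thm:1}, with pair $(\chi,\omega)$. The forms $\omega$ and $\omega'$ are independent at the origin, so $\mathcal D=\Ker\omega\cap\Ker\omega'$ has rank $n-2$.

\begin{Lemma}\label{lem:char}
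For each $X\in\mathcal D$ there is a function $c$ such that $V=X+c\,\partial_t$ satisfies \eqref{eq:flow} with $h=\chi$. If $L$ is Nijenhuis, one can take $c=0$, and moreover $\dd\chi\equiv0$ on $\Ker\omega$.
\end{Lemma}

\begin{proof}
By \eqref{eq:iso}, $X=K\zeta$ with $\theta(\zeta)=0$. By \eqref{eq:omegaK}, $\omega(\zeta)=-\omega'(X)=0$, so \eqref{eq:iso} applies to $\zeta$ as well. Hence each $X\in\mathcal D$ can be written as $X=K^2\xi$ with $\theta(K\xi)=0$. Since $\mathcal H_L=0$, Lemma \ref{lem:torsion} gives
\begin{equation}\label{eq:key}
\dd\omega(X,K^2\eta)\equiv\dd\chi(X)\,\theta(K\eta)\qquad\text{for all horizontal }\eta .
\end{equation}
Writing another element of $\mathcal D$ as $K^2\eta$ with $\theta(K\eta)=0$, we conclude that $\dd\omega(X,\cdot)\equiv0$ on $\mathcal D$.

Fix a horizontal field $Z$ with $\omega(Z)=0$ and $\omega'(Z)=1$. Since $\theta\circ K\neq0$ at the origin, there is $\eta$ with $\theta(K\eta)=1$. By \eqref{eq:omegaK}, $\omega(K^2\eta)\equiv0$ and $\omega'(K^2\eta)\equiv\chi'$. So $K^2\eta-\chi'Z$ is congruent to an element of $\mathcal D$, and \eqref{eq:key} yields
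$$
\dd\chi(X)\equiv\chi'\,\dd\omega(X,Z).
$$
Put $c=-\dd\omega(X,Z)$. Then $V\chi\equiv0$. Since $\omega(V)=0$ and $\omega'(X)=0$,
$$
\mathcal L_V\omega=\iota_V\dd\omega=\iota_X\dd_x\omega+c\,\omega' .
$$
This form is horizontal and vanishes modulo $\chi$ on $\mathcal D$ and on $Z$, which together span $\Ker\omega$. It is therefore congruent to a multiple of $\omega$.

Now let $L$ be Nijenhuis and $X\in\Ker\omega$. By \eqref{eq:iso} and \eqref{eq:N}, $\dd\omega(X,K\eta)\equiv\dd\chi(X)\theta(\eta)$ for all horizontal $\eta$. Taking $\eta\in\Ker\theta$ shows that $\dd\omega\equiv0$ on $\Ker\omega$. Hence $c\equiv0$, and replacing $c$ by $0$ does not affect the congruences above. If $\theta(\eta)=1$, then $K\eta$ is congruent to an element of $\Ker\omega$, so $\dd\chi(X)\equiv0$.
\end{proof}

\begin{Proposition}\label{prop:proj}
There are a germ $F$ of order $n$ and a map $\pi\colon N\to(\K^3,0)$ such that
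$$
\pi(0,t)=(t,0,0),\qquad \pi^*F=\unit\,\chi,\qquad \pi^*\alpha\equiv\unit\,\omega .
$$
If $\chi=t^n$, one can take $F=t^n$. If $L$ is Nijenhuis, one can take $F=F(t,y)$, and the first component of $\pi$ equal to $t$.
\end{Proposition}

\begin{proof}
Choose linear coordinates with $\omega=\dd x_0$ and $\omega'=\dd x_1$ at the origin. Put
$$
N_k=\{x_k=\dots=x_{n-1}=0\}\subset N,\qquad N_n=N.
$$
For $2\le k\le n-1$ there is a unique $X_k\in\mathcal D$ that differs from $\partial_k$ by a combination of $\partial_0$ and $\partial_1$. Let $V_k$ be its lift from Lemma \ref{lem:char}. This field is tangent to $N_{k+1}$ and transversal to $N_k$. Let $\rho_k\colon N_{k+1}\to N_k$ be the projection along its trajectories.

Since $V_k$ satisfies \eqref{eq:flow} and $\omega(V_k)=0$, on $N_{k+1}$ we have
$$
\rho_k^*(\chi|_{N_k})=\unit\,\chi,\qquad \rho_k^*(\omega|_{N_k})\equiv\unit\,\omega .
$$
The composition $\rho\colon N\to N_2$ of these projections has the same two properties, and it is the identity on $N_2$.

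On $N_2$, the form $\omega$ is a non-vanishing $1$-form in two variables $x_0,x_1$ with a parameter $t$. It has an integrating factor, so $\omega=\unit\,\dd_xY$ for some function $Y(x_0,x_1,t)$ with $Y(0,0,t)=0$. Since $\omega\wedge\omega'\ne0$, the map $j=(t,Y,Y')\colon N_2\to\K^3$ is a local diffeomorphism, and $j^*\alpha=\dd_xY$. Put $F=\chi\circ j^{-1}$ and $\pi=j\circ\rho$. These have the required properties, and $F=t^n$ if $\chi=t^n$.

If $L$ is Nijenhuis, the fields $V_k$ are horizontal, so $\pi$ preserves $t$. The field $\partial_z$ corresponds under $j$ to a horizontal field in $\Ker\omega$. By Lemma \ref{lem:char}, $F_z$ is divisible by $F$. Hence $F=\unit\,F(t,y,0)$, and we replace $F$ by $F(t,y,0)$.
\end{proof}

\subsection{Reduction to a family of Legendre curves}

The curves $t\mapsto\pi(x,t)$ are Legendrian only modulo $\chi$. The next lemma corrects this.

\begin{Lemma}\label{lem:leg}
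Let $(h,\omega)$ be a spectral pair, $F$ a germ of order $n$, and $\pi\colon N\to(\K^3,0)$ a map such that $\pi(0,t)$ is a regular parametrisation of the $t$-axis and
$$
\pi^*F=\unit\,h,\qquad\pi^*\alpha\equiv\unit\,\omega\pmod h .
$$
Then $(h,\omega)$ is isomorphic to $\bigl(F(t,Y,Y'),\dd_xY\bigr)$ for some function $Y(x,t)$ with $Y(0,t)=0$.
\end{Lemma}

\begin{proof}
The contact vector field
$$
Z_F=-F_z\,\partial_t+(F-zF_z)\,\partial_y+(F_t+zF_y)\,\partial_z
$$
satisfies $\alpha(Z_F)=F$, $Z_FF=F_yF$ and $\mathcal L_{Z_F}\alpha=F_y\alpha$. Regard its flow $\Gamma(s,\cdot)$ as a map $\K\times\K^3\to\K^3$. Then, for some unit $m$,
$$
\Gamma^*F=mF,\qquad\Gamma^*\alpha=m(\alpha+F\,\dd s).
$$

Write $\pi^*\alpha=u\omega+(\pi^*F)\beta$ with a unit $u$. On the line $x=0$ both $\pi^*\alpha$ and $\omega$ vanish on $\partial_t$, so $\beta(\partial_t)=0$ there. Hence the function $g=-\int_0^t\beta(\partial_t)\,\dd t$ vanishes for $x=0$. The map $\widehat\pi=\Gamma(g,\pi)$ agrees with $\pi$ on that line, and
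$$
\widehat\pi^*F=\unit\,h,\qquad\widehat\pi^*\alpha=\unit\,\bigl(u\omega+(\pi^*F)(\beta+\dd g)\bigr).
$$
The last form is horizontal by the choice of $g$.

Take the first component of $\widehat\pi$ as the new coordinate $t$. Then $\widehat\pi=(t,Y,Z)$ and $\widehat\pi^*\alpha=\dd_xY+(Y'-Z)\dd t$. Thus $Z=Y'$, and the lemma follows.
\end{proof}

\subsection{Reduction to polynomials}\label{sec:versal}

\begin{Lemma}\label{lem:versal}
Every spectral pair $\bigl(F(t,Y,Y'),\dd_xY\bigr)$ with $Y(0,t)=0$ is isomorphic to $\bigl(F(t,P,P'),\dd_xP\bigr)$.
\end{Lemma}

\begin{proof}
By the definition of a spectral pair, the first $n$ Taylor coefficients of $Y$ in $t$ can be taken as the coordinates $x_k$. Then $Y=P+t^nQ$ with $Q(0,t)=0$. On the space with coordinates $(x,s,t)$, put
$$
S=P+s\,t^nQ,\qquad h=F(t,S,S'),\qquad \varpi=\dd S-S'\dd t .
$$
On each slice $s=\mathrm{const}$ we obtain a spectral pair $(h,\dd_xS)$. It suffices to show that its isomorphism class is locally constant in $s\in[0,1]$. So we work near a point $(0,s_0,0)$.

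For $x=0$ we have $h=F(t,0,0)$ and $\partial_kS=t^k+O(t^n)$. By the division theorem, every germ is therefore congruent modulo $h$ to a combination of $\partial_0S,\dots,\partial_{n-1}S$ with coefficients depending only on $(x,s)$. Write $\partial_sS=t^nQ=\sum x_iQ_i$ and apply this to each $Q_i$. We get
$$
\partial_sS=\sum_k\xi_k(x,s)\,\partial_kS+gh,
$$
where $\xi_k$ and $g$ vanish for $x=0$. Consider
$$
V=\partial_s-\sum_k\xi_k\partial_k-gF_z\,\partial_t ,
$$
where the derivatives of $F$ are evaluated at $(t,S,S')$. Using $h'=F_t+S'F_y+S''F_z$, we find
$$
Vt=-gF_z,\qquad VS=g(h-S'F_z),\qquad VS'=g(F_t+S'F_y)+g'h .
$$
It follows that $\varpi(V)=gh$ and $\iota_V\dd\varpi=-g\,\dd h+gF_y\varpi-g'h\,\dd t$. Hence
$$
Vh=(gF_y+g'F_z)h,\qquad\mathcal L_V\varpi=gF_y\,\varpi+h(\dd g-g'\dd t).
$$
These are relations of the form \eqref{eq:flow}. The field $V$ projects to the $(x,s)$-space, satisfies $Vs=1$, and equals $\partial_s$ for $x=0$. Its flow thus gives isomorphisms between the pairs on nearby slices.
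\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:proj} and Lemmas \ref{lem:leg} and \ref{lem:versal}, the pair of $L$ is isomorphic to $(\chi_F,\dd_xP)$, which is the pair of $M_F$. If $L$ is smooth with real spectrum, the isomorphism shows that $\chi_F$ has $n$ real roots, so $F$ is admissible. It remains to apply Lemma \ref{lem:pairs}(1).

If $L$ is Nijenhuis, then $F_z=0$, and neither $Z_F$ nor the field $V$ of Lemma \ref{lem:versal} has a $\partial_t$-component. All our transformations then preserve $t$, so $q=t$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:4}

\subsection{Several eigenvalues}

We use the following known facts.

\begin{itemize}
\item[(K1)] A polynomial in a Haantjes operator is Haantjes \cite{Bog}.
\item[(K2)] Near any point $\mathsf p$, a Haantjes operator can be written as $\operatorname{diag}(L_1,\dots,L_k)$, where the blocks correspond to the distinct real eigenvalues and conjugate pairs of eigenvalues of $L(\mathsf p)$. Each $L_i$ is Haantjes in its own group of coordinates and commutes with its derivatives in the other coordinates \cite[Theorem 1.3, Corollary 1.1]{BKM}.
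\item[(K3)] A Haantjes operator $L$ without real eigenvalues admits a complex structure $J$ which is a polynomial in $L$. In holomorphic coordinates $\zeta_j$, the complex matrix of $L$ has its eigenvalues in the upper half-plane and commutes with its $\bar\zeta_j$-derivatives \cite[Theorem 6.1, Corollary 6.1]{BKM}.
\end{itemize}

The coordinates in (K2) and (K3) come from the Frobenius and Newlander--Nirenberg theorems, and are analytic if $L$ is. A holomorphic operator is Haantjes if and only if it is Haantjes as a real operator, as one sees by computing the torsion in the frame $\partial_{\zeta_j},\partial_{\bar\zeta_j}$.

The next lemma plays the role of \cite[Lemma 5.1 and Corollary 6.3]{BKM}. It requires no genericity.

\begin{Lemma}\label{lem:gen}
Let $B$ be a germ at $0$ of a real or complex $\gl$-regular matrix function. There is a polynomial $\widehat B$ in $B$ with $\widehat B(0)=B(0)$ such that $\delta\widehat B=0$ for every (possibly complex) vector field $\delta$ satisfying $[B,\delta B]=0$.
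\end{Lemma}

\begin{proof}
Let $e$ be a cyclic vector of $B(0)$. It remains cyclic nearby, so there is a unique polynomial $\widehat B$ in $B$ with $\widehat Be=B(0)e$. Clearly $\widehat B(0)=B(0)$. If $\delta B$ commutes with $B$, then it is a polynomial in $B$, and hence so is $\delta\widehat B$. But $(\delta\widehat B)e=0$, and therefore $\delta\widehat B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and Theorem \ref{thm:C}(i)]
Split $L$ as in (K2) and apply Lemma \ref{lem:gen} to each block. We obtain $\gl$-regular operators $\widehat L_i$ that depend only on their own coordinates and generate the same algebras as $L_i$. They are Haantjes by (K1).

Let $\lambda_i$ be real. Under (b), the eigenvalues close to $\lambda_i$ stay real, because the non-real eigenvalues of $L(\mathsf p)$ stay non-real. So $\widehat L_i$ is tame under either assumption. By Theorem \ref{thm:1}, in suitable coordinates $\lambda_i\Id+M_{F_i}$ is a polynomial in $\widehat L_i$. If $n_i=1$, we simply take $F_i=t$.

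Let $\lambda_i$ be non-real. Apply (K3) to $\widehat L_i$, and then Lemma \ref{lem:gen} to its complex matrix with $\delta=\partial_{\bar\zeta_j}$. The result is a holomorphic operator which at $\mathsf p$ is similar to a Jordan block with eigenvalue $\lambda_i$. Since $J$ is a polynomial in $\widehat L_i$, this operator is a real polynomial in $\widehat L_i$, and so it is Haantjes. The holomorphic case of Theorem \ref{thm:1} now gives the same conclusion as before.

Thus $L$ commutes with the operator $M$ in \eqref{eq:main}. This operator is $\gl$-regular, so $L=p(M)$.

At an algebraically generic point, each operator to which we have applied Theorem \ref{thm:1} has a single eigenvalue at every point. Subtracting this eigenvalue first, we get $F_i=t^{n_i}$, as claimed in Example \ref{ex:1}.

For an arbitrary smooth $L$, the same argument gives $L=p(\widehat M)$ with $\widehat M-M$ flat at $\mathsf p$. This proves Theorem \ref{thm:C}(i).

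Conversely, the blocks of $M$ are Haantjes by Proposition \ref{prop:model} and (K1). They depend on disjoint groups of coordinates, so $M$ is Haantjes, and so is $p(M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:data}]
Put $u=P-tP'$ and $v=P'$, so that $F(t,P,P')=f(u,v,t)$. On the plane $x_2=\dots=x_{n-1}=0$ we have $(u,v)=(x_0,x_1)$. Restricting \eqref{eq:prep} to this plane proves everything except admissibility in the smooth case.

By Bronshtein's theorem \cite{Bro,PR}, the increasingly ordered roots $\tau_i(u,v)$ of a monic polynomial with smooth coefficients and only real roots are locally Lipschitz. The functions $u,v,u',v'$ are $O(|x|)$. So for small $x$, each map $t\mapsto\tau_i(u,v)$ is a contraction of a fixed interval around $0$ with constant at most $\frac12$. If $t_i$ is its fixed point, then
$$
\tfrac12|t-t_i|\le|t-\tau_i(u,v)|\le\tfrac32|t-t_i| .
$$
Hence $|F(t,P,P')|$ is comparable to $\prod|t-t_i|$, and $\chi_F$ has the $n$ real roots $t_i$.
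\end{proof}

\subsection{Contact classification}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $j=(t,P,P')\colon N\to\K^3$, so that $j^*\alpha=\dd_xP$. By Lemma \ref{lem:pairs}, $M_F$ and $M_{\widetilde F}$ are equivalent if and only if the pairs $(j^*F,\dd_xP)$ and $(j^*\widetilde F,\dd_xP)$ are isomorphic.

Let $C$ be a contact equivalence. Then Lemma \ref{lem:leg} applies to the first pair, the germ $\widetilde F$ and the map $\pi=C\circ j$. Together with Lemma \ref{lem:versal}, it shows that the two pairs are isomorphic. This argument also shows that admissibility is invariant under contact equivalence.

Conversely, let $\Phi$ be an isomorphism from the first pair to the second. On $N_2=\{x_2=\dots=x_{n-1}=0\}$ the map $j$ restricts to a diffeomorphism $j_2$, with $j_2^*\alpha=\dd x_0+t\,\dd x_1$. Put $h=j_2^*F$ and $\pi=j\circ\Phi|_{N_2}$. Then $\pi^*\widetilde F=\unit\,h$. The form $\pi^*\alpha$ is horizontal and congruent to $\unit\,j_2^*\alpha$ modulo $h$, so
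$$
\pi^*\alpha=\unit\,\bigl(\dd x_0+(t+\gamma h)\,\dd x_1\bigr)
$$
for some function $\gamma$.

Since $n\ge2$, both $h$ and $h'$ vanish at the origin. Therefore $\Theta(x_0,x_1,t)=(x_0,x_1,t+\gamma h)$ is a local diffeomorphism, and
$$
h\circ\Theta=h\Bigl(1+\gamma\int_0^1h'(x_0,x_1,t+s\gamma h)\,\dd s\Bigr)=\unit\,h .
$$
The map $C=\pi\circ\Theta^{-1}\circ j_2^{-1}$ preserves the $t$-axis and satisfies $C^*\alpha=\unit\,\alpha$ and $\widetilde F\circ C=\unit\,F$. It is a diffeomorphism because $C^*(\alpha\wedge\dd\alpha)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nij}]
Sufficiency follows from Theorem \ref{thm:B} and Proposition \ref{prop:model}. Conversely, suppose that $M_F=p(L)$ with $L$ Nijenhuis. Then $L$ is a polynomial in $M_F$, so it is tame, and after subtracting a constant $L(0)$ is similar to a nilpotent Jordan block. By Theorem \ref{thm:1}, in suitable coordinates $L=M_{\widetilde F}$ with $\widetilde F_z=0$. Now apply Theorem \ref{thm:B}.
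\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:An}]
The hypothesis says that $\dd_x\chi\wedge\omega\ne0$ at the origin of $N$. Since $\chi=\chi'=0$ there, this condition is invariant under isomorphisms of pairs. For $M_F$ it means $F_z(0)\neq0$. By Theorem \ref{thm:1} and Corollary \ref{cor:nij}, $L$ is equivalent to some $M_F$ with $F_z(0)\ne0$ and is not a polynomial in a Nijenhuis operator.

Write $F=\unit\,(z-\phi(t,y))$, and let $w(t,y)$ be the first integral of $y'=\phi(t,y)$ with $w(0,y)=y$. The change of variables $(t,y)\mapsto(t,w)$ lifts to a contact transformation. It takes $F$ to $\unit\,z$, and the $t$-axis to the $1$-jet graph of $w(t,0)$, a function vanishing to order exactly $n+1$. By reparametrising $t$, and changing the sign of $w$ if necessary, we make this function equal to $t^{n+1}/(n+1)$. Subtracting it from $w$ restores the $t$-axis and turns $z$ into $z+t^n$. Theorem \ref{thm:B} completes the proof.
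\end{proof}

\section{Proof of Theorem \ref{thm:C}(ii)}\label{sec:5}

We perturb $M_{t^3+z}$ by changing the complex structure attached to its non-real eigenvalues. A companion form would force a certain curve to be analytic in the new complex structure, and we choose the perturbation so that it is not.

\subsection{Construction of the operator}

Let $M_0=M_{t^3+z}$. Its pair is $\chi=t^3+2x_2t+x_1$, $\omega=\dd_xP$. The function $W=P+t^4/4$ satisfies $\dd W=\omega+\chi\,\dd t$.

Let $U\subset\R^3$ be the open set where $\chi$ has a root $t_+=a+\ii b$ with $b>0$. The other roots are $\bar t_+$ and $-2a$, so that
\begin{equation}\label{eq:ab}
x_1=2a(a^2+b^2),\qquad x_2=\tfrac12(b^2-3a^2).
\end{equation}
On $U$ put $w=W(x,t_+)$ and $w_3=W(x,-2a)$. Then $\dd w$, $\dd\bar w$ and $\dd w_3$ are the values of $\omega$ at the three roots, and they form a basis of eigen-covectors of $M_0$. Substituting \eqref{eq:ab} gives
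\begin{equation}\label{eq:Imw}
\operatorname{Im}w=2ab^3 .
\end{equation}

Let $\psi(r)=e^{-1/r^2}$ and $\psi(0)=0$. By Borel's lemma there is a smooth map $\Psi\colon(\C,0)\to(\C,0)$ such that $\Psi(r)=r+\ii\psi(r)$ for real $r$, and $\Psi_{\bar w}$ is flat at all points of $\R$. It is a local diffeomorphism, and $\mu=\Psi_{\bar w}/\Psi_w$ is flat along $\R$. The curve $\Psi(\R)$ is the graph of $\psi$, so it is not analytic at $0$.

Let $e$ be the complex vector field on $U$ with $\dd w(e)=1$ and $\dd\bar w(e)=\dd w_3(e)=0$. Its components are the coefficients of the polynomial $\chi/\bigl((t-t_+)\chi'(t_+)\bigr)$. Define
$$
G=\Id+2\operatorname{Re}\bigl(\mu(w)\,e\otimes\dd\bar w\bigr)\ \text{ on }U,\qquad G=\Id\ \text{ outside }U .
$$
Each derivative of $t_+$, $w$ and $e$ is bounded by a power of $1/|\chi'(t_+)|$, and $|\chi'(t_+)|=2b\,|3a+\ii b|\ge2b^2$. By \eqref{eq:Imw}, each derivative of $\mu$, evaluated at $w$, is $O(b^m)$ for every $m$. Since $b\to0$ at the boundary of $U$, all derivatives of $G-\Id$ tend to zero there. Thus $G$ is smooth near $0$, and $G-\Id$ is flat at $0$. Put
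$$
L=G^{-1}M_0G .
$$
This operator is $\gl$-regular, and it has the same Taylor series and characteristic polynomial as $M_0$.

On $U$ the eigen-covectors of $L$ are
$$
\dd w\circ G=\dd w+\mu\,\dd\bar w=\Psi_w^{-1}\,\dd(\Psi(w)),
$$
its conjugate, and $\dd w_3\circ G=\dd w_3$. So $L$ is a polynomial in a constant operator in the local coordinates $(\Psi(w),w_3)$, and it is Haantjes by (K1). Outside the closure of $U$ we have $L=M_0$. By continuity, $\mathcal H_L=0$ everywhere.

\subsection{Non-existence of a companion form}

Suppose that $M=q(L)$ is in companion form in some smooth coordinates $\widetilde x$ centred at $0$. If $\lambda$ is the eigenvalue of $M(0)$, then $M-\lambda\,\Id$ is in companion form after a linear change of $\widetilde x$. So we may assume that $q(0,0)=0$. Since $M$ is $\gl$-regular, $q'(0,0)\ne0$.

Consider $\R^3$ with coordinates $(a,b,r)$, where $b$ now takes both signs. Put $t=a+\ii b$, define $x_1,x_2$ by \eqref{eq:ab}, and define $x_0$ by $\operatorname{Re}W(x,t)=r$. Then $t$ is a root of $\chi(x,\cdot)$ and
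$$
w:=W(x,t)=r+2\ii\,ab^3 .
$$
On this space we have smooth complex-valued functions
$$
\tau=q(x,t),\qquad y=P(\widetilde x,\tau),\qquad z=P'(\widetilde x,\tau).
$$
The involution $b\mapsto-b$ fixes $x$ and conjugates $\tau$, $y$ and $z$.

The covectors $\sum\tau^k\dd\widetilde x_k$ and $\omega(x,t)\circ G$ are both non-zero eigen-covectors of $M$ with eigenvalue $\tau$, so they are proportional. The first pulls back to $\kappa=\dd y-z\,\dd\tau$. Consequently,
\begin{align}
\kappa&=\unit\,(\dd w+\text{terms flat at }0),\label{eq:k1}\\
\kappa&=\unit\,\dd(\Psi(w))\qquad\text{for }b>0.\label{eq:k2}
\end{align}

At the origin, $\dd x_0=\dd r$ and $\dd x_1=\dd x_2=0$. By \eqref{eq:k1} and the definitions of $y$ and $\tau$, at the origin we have
$$
\dd y=c_0\,\dd r,\qquad\dd\tau=c_1(\dd a+\ii\,\dd b)+c_2\,\dd r
$$
with real constants $c_i$ and $c_0c_1\neq0$. Thus $(\tau,y)$ embeds a neighbourhood of the origin as a real hypersurface $\Sigma\subset\C^2$, tangent at $0$ to $\{\operatorname{Im}y=0\}$. Complex conjugation preserves $\Sigma$ and interchanges its two sides.

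\begin{Lemma}\label{lem:CR}
There is a holomorphic germ $\phi$ on $(\C^2,0)$, real on $\R^2$, such that $z=\phi(\tau,y)$ on $\Sigma$.
\end{Lemma}

\begin{proof}
By \eqref{eq:k2}, $\kappa\wedge\dd\kappa=0$ for $b>0$. By symmetry and continuity this holds for all $b$. It says that $\dd z\wedge\dd\tau\wedge\dd y=0$, that is, $z$ is a CR function on $\Sigma$.

We claim that $\Sigma$ contains no non-singular complex curve through $0$. Such a curve would be tangent to the line $y=0$. Then $\zeta=\tau/c_1$ would be a holomorphic coordinate on it, with $a+\ii b=\zeta+O(|\zeta|^2)$. On the curve, $\kappa$ is a multiple of $\dd\zeta$, so by \eqref{eq:k1} the derivative $\partial w/\partial\bar\zeta$ is flat at $0$. Every homogeneous term in the Taylor series of $\operatorname{Im}w$ is therefore harmonic. But the leading term is $2\operatorname{Re}\zeta\,(\operatorname{Im}\zeta)^3$, which is not harmonic. This proves the claim.

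We now use Tr\'epreau's theorem \cite{Tre}: if a real $C^2$ hypersurface in $\C^m$ contains no germ of a complex hypersurface through a given point, then every continuous CR function near this point extends holomorphically to one side, continuously up to the hypersurface. Let $\phi$ be this extension of $z$. On the other side define $\phi(\tau,y)=\overline{\phi(\bar\tau,\bar y)}$. By the symmetry of $\tau$, $y$ and $z$, the two definitions have the same boundary values. The resulting function is continuous, and holomorphic off $\Sigma$. By Morera's theorem it is holomorphic near $0$.
\end{proof}

Let $I(\tau,y)$ be the holomorphic solution of $I_\tau+\phi I_y=0$ with $I(0,y)=y$. It is real on $\R^2$. On $\Sigma$ we have $\dd I=I_y\kappa$, so by \eqref{eq:k2}
\begin{equation}\label{eq:I}
\dd I=\unit\,\dd(\Psi(w))\qquad\text{for }b>0 .
\end{equation}

Fix a small $b_0>0$. On the plane $b=b_0$, the function $\Psi(w)=\Psi(r+2\ii\,ab_0^3)$ is a smooth complex coordinate near $a=r=0$. By \eqref{eq:I}, $I=g(\Psi(w))$ there, where $g$ is holomorphic and $g'(0)\neq0$.

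On the half-plane $a=0$, $b>0$ we have $w=r$, so by \eqref{eq:I} the function $I$ does not depend on $b$ there. Hence, for small real $r$,
$$
g(\Psi(r))=I|_{(0,b_0,r)}=I|_{(0,0,r)}\in\R ,
$$
because $\tau$ and $y$ are real for $b=0$. Thus, near $0$, the graph of $\psi$ lies in the non-singular analytic curve $g^{-1}(\R)$. This contradiction proves Theorem \ref{thm:C}(ii). \qed

\begin{Remark}
Dimension three is the smallest possible. In dimension two, the operator $\widehat B$ of Lemma \ref{lem:gen} is in companion form in the constant basis $e,B(0)e$. In every dimension $n>3$, the direct sum of our example with a constant diagonal operator having distinct non-zero eigenvalues violates the conclusion of Theorem \ref{thm:A}. Indeed, restricting \eqref{eq:main} to the three-dimensional leaf through the origin would bring a polynomial in our example to companion form.
\end{Remark}

\begin{thebibliography}{99}

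\bibitem{Arn} V.\,I. Arnold, {\it Geometrical methods in the theory of ordinary differential equations}, Springer, 1983.

\bibitem{AGV} V.\,I. Arnold, S.\,M. Gusein-Zade, A.\,N. Varchenko, {\it Singularities of differentiable maps}, Vol.~I, Birkh\"auser, 1985.

\bibitem{AL} A. Arsie, P. Lorenzoni, Haantjes torsion and integrability: a proof of Bolsinov--Konyaev--Matveev's conjecture, arXiv:2607.29373.

\bibitem{Bog} O.\,I. Bogoyavlenskij, General algebraic identities for the Nijenhuis and Haantjes tensors, {\it Izv. Math.} {\bf 68} (2004), 1129--1141.

\bibitem{nij3} A.\,V. Bolsinov, A.\,Yu. Konyaev, V.\,S. Matveev, Nijenhuis geometry III: $\gl$-regular Nijenhuis operators, {\it Rev. Mat. Iberoam.} {\bf 40} (2024); arXiv:2007.09506.

\bibitem{BKM} A.\,V. Bolsinov, A.\,Yu. Konyaev, V.\,S. Matveev, Local description of $\gl$-regular Haantjes operators, arXiv:2606.04985.

\bibitem{prob} A.\,V. Bolsinov, A.\,Yu. Konyaev, V.\,S. Matveev, Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry, arXiv:2611.39065.

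\bibitem{Bro} M.\,D. Bronshtein, Smoothness of roots of polynomials depending on parameters, {\it Sibirsk. Mat. Zh.} {\bf 20} (1979), 493--501.

\bibitem{Haa} J. Haantjes, On $X_m$-forming sets of eigenvectors, {\it Indag. Math.} {\bf 17} (1955), 158--162.

\bibitem{Her} C. Hertling, {\it Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.

\bibitem{Mal} B. Malgrange, {\it Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{PR} A. Parusi\'nski, A. Rainer, A new proof of Bronshtein's theorem, {\it J. Hyperbolic Differ. Equ.} {\bf 12} (2015), 671--688.

\bibitem{Tre} J.-M. Tr\'epreau, Sur le prolongement holomorphe des fonctions C-R d\'efinies sur une hypersurface r\'eelle de classe $C^2$ dans $\C^n$, {\it Invent. Math.} {\bf 83} (1986), 583--592.

\bibitem{Tur} F.-J. Turiel, The local product theorem for bihamiltonian structures, arXiv:1107.2243.

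\end{thebibliography}

\end{document}
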